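\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\p}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{On weak defectiveness and identifiability of Segre-Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N07; Secondary 14N05, 14C20, 15A69}
\keywords{Segre-Veronese varieties, weak defectiveness, contact loci, identifiability}

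\begin{abstract}
A projective variety is $h$-weakly defective if a general hyperplane tangent to it at $h$ general points has a contact locus of positive dimension. We classify, for every $h$, the $h$-weakly defective Segre-Veronese varieties with at least two factors, all degrees at least two, and multidegree other than $(2,2)$. There are one infinite series and seven sporadic cases. Outside this list we obtain non secant defectiveness, and identifiability in every subgeneric rank. We also find the exact threshold for $(1,s)$-tangential weak defectiveness in every multidegree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
An $n$-dimensional variety $X\subset\p^{N-1}$ is \textit{$h$-identifiable} if a general point in the span of $h$ general points of $X$ lies in the span of no other $h$ points of $X$. For a Segre-Veronese variety this expresses the uniqueness of the decomposition of a general partially symmetric tensor of rank $h$.

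Chiantini and Ciliberto \cite{CC02}, \cite{CC06} approached identifiability through tangent hyperplanes. We say that $X$ is \textit{$h$-weakly defective} if there are hyperplanes tangent to $X$ at $h$ general points, and the general one is tangent along a subvariety having positive dimension at these points. Using linear spaces of dimension $s$ instead of hyperplanes one gets the \textit{$(h,s)$-tangential weak defectiveness} of Freire, Casarotti and Massarenti \cite{FCM}. A variety which is not $h$-weakly defective is not $(h,s)$-tangentially weakly defective for any $s$, and it is not \textit{$h$-defective}, that is, its $h$-secant variety has the expected dimension. If moreover $h(n+1)<N$, then it is $h$-identifiable.

Let $SV^{\mathbf n}_{\mathbf d}\subset\p^{N-1}$ be the product $\p^{n_1}\times\dots\times\p^{n_r}$ embedded by $\mathcal O(d_1,\dots,d_r)$, so that $n=\sum n_i$ and $N=\prod\binom{n_i+d_i}{n_i}$. Suppose that $n_1\le\dots\le n_r$ and $d=\min d_i\geq 2$. By \cite[Theorem 1.1]{FCM}, $SV^{\mathbf n}_{\mathbf d}$ is not $h$-weakly defective for $h\le(n_1+1)^{\fl{\log_2d}}$. Our main result replaces this bound with a classification.

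\begin{thm}\label{main1}
Let $r\geq2$, $d_i\geq2$ for all $i$, and $\mathbf d\neq(2,2)$. Then $SV^{\mathbf n}_{\mathbf d}$ is $h$-weakly defective if and only if, up to the order of the factors, $(\mathbf n,\mathbf d,h)$ appears in the following table.
$$
\begin{array}{c|c|c}
\mathbf n&\mathbf d&h\\ \hline
(1,m)&(d,2)&\frac d2(m+1)<h<(\fl{\frac d2}+1)(m+1)\\
(1,1)&(4,4)&8\\
(1,2)&(2,4)&11\\
(1,1,1)&(2,2,4)&11\\
(1,1,1)&(2,2,2)&6\\
(1,1,m),\ m=1,2,3&(2,2,2)&4m+3
\end{array}
$$
In all the other cases $SV^{\mathbf n}_{\mathbf d}$ is not $h$-defective, and it is $h$-identifiable whenever $h(n+1)<N$.
\end{thm}

For instance, if $r\geq2$ and all the degrees are at least three, the only weakly defective case is $SV^{1,1}_{4,4}$ with $h=8$.

The same theorem of \cite{FCM} gives a sufficient condition for non $(1,s)$-tangential weak defectiveness, and the exact threshold for two factors one of which is a line. We determine the threshold in general.

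\begin{thm}\label{main2}
Let $r\geq2$, $n_1\le\dots\le n_r$, $d_i\geq1$ and $n\le s\le N-2$. Then $SV^{\mathbf n}_{\mathbf d}$ is $(1,s)$-tangentially weakly defective if and only if $d_r=1$ and $(N-1-s)\sum_{i<r}n_i<n_r$.
\end{thm}

Most of the recent work concerns weaker properties. Non secant defectiveness for $r\geq2$ and $d_i\geq3$ was proved in \cite{GO22}, \cite{ABGO}, see also \cite{Ba24}. By \cite{MM24}, which refines \cite{CM23}, it yields identifiability for $h\le\fl{N/(n+1)}-1$. In arbitrary multidegree, non secant defectiveness is known for $h\le\fl{N/(n+1)}-n-1$ \cite{TC}. For $d_i\geq2$, the criterion in \cite{BBC18} excludes tangential weak defectiveness at the cost of $n-1$ values of $h$. Weak defectiveness itself was settled for surfaces in \cite{CC02} and for Veronese varieties of degree at least four in \cite{Ba05}, \cite{Me06}, and it was studied for some products embedded in large degree in \cite{Ba06}. For cubic Veronese varieties we refer to \cite{COV17}. The secant defective entries of our table are known examples \cite{CGG05}, \cite{BBC12}.

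Our proof is by induction on $n$. We specialize most of the points to a divisor $H$, in such a way that a tangent hyperplane section restricts to a nodal divisor on $H$. This shows that the contact locus is at most a curve. In Section \ref{curves} we exclude curves, by proving that an irreducible contact curve is rational or elliptic. Section \ref{deg} contains the specializations, including one designed for a large factor of degree two, where the differential Horace method does not suffice. The two theorems are proved in Section \ref{SV}.

We do not settle the bidegree $(2,2)$, where Lemma \ref{prod} only gives non weak defectiveness for $h\le n_1n_2+1$. When some $d_i$ is equal to one we treat only $h=1$.

\section{Secant defectiveness, weak defectiveness and contact loci}\label{prel}
The base field is $\mathbb C$. Let $X$ be a Segre-Veronese variety of dimension $n$, possibly with one factor, with polarization $L$. Set $V=V_X=H^0(X,L)$ and $N=N_X=\dim V$. Dimensions of linear systems are always vector space dimensions.

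Let $K_h=K_h(X)\subset V$ be the space of sections singular at general points $p_1,\dots,p_h$. By Terracini's lemma, $X$ is not $h$-defective if and only if $\dim K_h=\max\{0,N-h(n+1)\}$. We call the double points \textit{independent} if $\dim K_h=N-h(n+1)$, and we set
$$h_X=\fl{(N-1)/(n+1)},\qquad t_X=\min\{h\mid K_h=0\}.$$
Suppose that $K_h\neq0$ and take $F\in K_h$ general. Let $\gamma$ be the corank of the Hessian of $F$ at $p_i$, which by symmetry does not depend on $i$. The \textit{contact locus} $\Sigma$ is the union of the components of $\Sing F$ through the $p_i$. Let $\cY\subset V$ be the closure of the union of the spaces $K_h$ as the points vary. We need the following form of \cite[Theorem 1.4]{CC02}.

\begin{Lemma}\label{contact}
\begin{itemize}
\item[(i)] $\Sigma$ is smooth of dimension $\gamma$ at the $p_i$. Either it is irreducible or it has $h$ components of the same multidegree.
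\item[(ii)] $T_F\cY$ is the space of sections vanishing on $\Sigma$, and $\dim V|_\Sigma\le h(\gamma+1)$.
\item[(iii)] If $\gamma=0$ then the double points are independent and $\Sing F=\{p_1,\dots,p_h\}$.
\end{itemize}
\end{Lemma}
\begin{proof}
The pairs $((p_i),F)$ form a vector bundle $I$ over an open subset of $X^h$. Its tangent vectors $((\dot p_i),G)$ are defined by $G(p_i)=0$ and $dG(p_i)=-\Hess F(\dot p_i,\cdot)$. The fiber of $I\to\cY$ over $F$ is open in $(\Sing F)^h$, so (i) follows from generic smoothness and the symmetry in the points.

Moreover, $T_F\cY$ consists of the sections whose restriction to $\Sigma$ is singular at the $p_i$. Since the $p_i$ can be moved on $\Sigma$ with $F$ fixed, we get (ii).

If $\gamma=0$ the $dG(p_i)$ are arbitrary, whence the independence. A general point of a component of $\Sing F$ deforms with $F$, so it is a base point of $T_F\cY=V(-\sum p_i)$. By the general position theorem it is one of the $p_i$.
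\end{proof}

\begin{Definition}
We say that $X$ is \textit{$h$-nodal} if $K_h\neq0$ and $\gamma=0$, and that $X$ is \textit{regular} if it is $h_X$-nodal and $K_{h_X+1}=0$.
\end{Definition}

An $h$-nodal variety is $(h-1)$-nodal. Hence $X$ is regular if and only if it is not $h$-weakly defective for any $h$. The argument for the next lemma is due to \AA dlandsvik \cite{Ad88} and to Taveira Blomenhofer and Casarotti \cite{TC}.

\begin{Lemma}\label{incr}
Set $\kappa_h=\dim K_{h-1}-\dim K_h$. If $0<\kappa_h\le n$ then $\kappa_{h+1}<\kappa_h$. Consequently, $h$ general double points are independent if $h<\frac N{n+1}-\frac n2+1$, and $t_X\le\frac N{n+1}+\frac n2$.
\end{Lemma}
\begin{proof}
Let $\mathbb T_h\subset V^*$ be the span of $h$ general affine tangent spaces, and let $T$ be a further one. Clearly $\kappa_{h+1}\le\kappa_h$. If $\kappa_{h+1}=\kappa_h\le n$ then $T\cap\mathbb T_{h-1}=T\cap\mathbb T_h\neq0$. Exchanging the points one at a time, we see that this subspace lies in every general $\mathbb T_{h-1}$. Since $V^*$ is an irreducible representation of $\prod GL(n_i+1)$, we get $\mathbb T_{h-1}=V^*$ and $\kappa_h=0$.

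Now, $N=\sum\kappa_i$. So $N\le(h-1)(n+1)+\binom{n+1}2$ if $h$ double points are dependent, and $N\geq(h+1)(n+1)-\binom{n+1}2$ if $K_h\neq0$.
\end{proof}

\begin{Lemma}\label{prod}
Let $L=A+B$ with $A,B$ very ample and $\alpha=h^0(A)-h>0$. If $A=B$ then $n-\gamma\geq\min\{n,\alpha\}$. If $h^0(B)\geq h+n$ then $n-\gamma\geq\min\{n,2\alpha\}$.
\end{Lemma}
\begin{proof}
Imposing $p_2,\dots,p_h$ on $H^0(A)(-p_1)$ and on $H^0(A)(-2p_1)$, we see that the differentials at $p_1$ of the sections of $A$ through all the $p_i$ span a space of dimension $\min\{n,\alpha\}$. The analogous fact holds for $B$. It remains to take a sum of products of such sections.
\end{proof}

The induction will start from the following known results.

\begin{thm}\label{known}
\begin{itemize}
\item[(i)] \cite{AH95} For $d\geq3$ the Veronese variety $SV^n_d$ is $h$-defective only for $(n,d,h)=(2,4,5)$, $(3,4,9)$, $(4,4,14)$, $(4,3,7)$, and then $\dim K_h=1$.
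\item[(ii)] \cite{Ba05}, \cite{Me06} For $d\geq4$, $n\geq3$ and $h\le h_X$, the variety $X=SV^n_d$ is $h$-nodal unless $(n,d,h)=(3,4,8)$.
\item[(iii)] \cite{BD10} For $r\geq2$, $n\le3$ and $d_i\geq2$, the only defective varieties are $SV^{1,m}_{d,2}$ with $d$ even, and $SV^{1,1,1}_{2,2,2}$, which is $h$-defective only for $h=7$.
\item[(iv)] \cite{BBC12} For $d'\geq3$ the variety $SV^{1,m}_{d,d'}$ is not defective, unless $(m,d,d')=(2,1,3)$, or $(m,d)=(1,2)$ and $d'$ is even.
\end{itemize}
\end{thm}

\section{Contact curves and weak defectiveness}\label{curves}
We now study one dimensional contact loci by means of the second fundamental form of $\cY$. For the general and uniform position theorems we refer to \cite[Chapter III]{ACGH}.

\begin{thm}\label{curve}
Let $r\geq2$, $d_i\geq2$, $n\geq3$ and $h\geq4$. If $\Sigma$ is an irreducible curve, then its geometric genus is at most one, and $X$ is one of $SV^{1,m}_{d,2}$, $SV^{2,2}_{2,2}$, $SV^{1,2}_{2,3}$, $SV^{1,1,1}_{2,2,2}$.
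\end{thm}
\begin{proof}
Products of linear forms show that three distinct points of $X$ are linearly independent, and that so are four, unless they differ in only one factor. Since $\Sigma$ contains $h$ general points, it is contracted by no projection to a factor.

Let $\phi:C\to\Sigma$ be the normalization, $g$ its genus, and $V_C=\phi^*V$, so that $\dim V_C\le2h$. Let $\cN$ be the normal sheaf of $\phi$ modulo torsion, of rank $c=n-1$. The Hessian of $F$ induces a generically non-degenerate form $q:\cN\otimes\cN\to\phi^*L$. If $D_q$ is the divisor of its determinant then
\begin{equation}\label{degN}
c\,L\cdot C-\deg D_q=2\deg\cN\le2(-K_X\cdot C+2g-2).
\end{equation}
Near the general point $F\in\cY$ the maps $\phi$ form a family with smooth source. Thus each $G\in T_F\cY$ gives a section $s_G\in H^0(\cN)$, and differentiating $dF\circ\phi=0$ we get $q(s_G,\cdot)=-dG$. Extend $G$ to a vector field on $\cY$ and differentiate $G\circ\phi=0$ in a direction $G'$. We obtain
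$$q(s_G,s_{G'})=\phi^*(\partial_{G'}G)\in V_C.$$
As the $p_i$ move freely, the values $s_G(p_i)$ are arbitrary. Hence there is a space $W\subset H^0(\cN)$ of dimension $hc$, with $q(W,W)\subset V_C$, whose evaluation at $h$ general points is bijective.

Let $P,P'$ be general effective divisors of degree $h-1$. The space $W(-P)$ has dimension $c$ and generates $\cN$ generically. Write $cP+D_P$ for the divisor of its determinant. The matrix of $q$ on $W(-P)\times W(-P')$ has non-zero determinant, and its entries lie in $V_C(-P-P')$, which has dimension at most two. So $\dim V_C\geq2h-1$, and the determinant is a product of $c$ elements of $V_C(-P-P')$. Therefore
\begin{equation}\label{split}
D_P+D_{P'}+D_q=\Phi_1+\dots+\Phi_c,\qquad P+P'+\Phi_i\in|V_C|,
\end{equation}
with $\Phi_i$ effective of degree $\mu=L\cdot C-2h+2$. We claim that $g\le1$ and
\begin{equation}\label{adj}
(2K_X+(n-1)L)\cdot C\le\max\{0,n-5\}.
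\end{equation}
If $\mu=0$ then $g=0$ and $D_q=0$, so the claim follows from \eqref{degN}. Assume $\mu>0$.

\textit{Case $D_q\neq0$.} Fix $x\in D_q$ and set $z=\phi(x)$. Some $\Phi=\Phi_i$ contains $x$. So $\dim V_C(-x)=2h-1$, and $P+P'+\Phi$ is a general hyperplane section through $z$. Write $\Phi=Z+\Phi'$, where $Z$ is the fixed part. The projection from $z$ is birational on $\Sigma$, because $X$ has no trisecant lines.

Suppose that $x'\in\Phi'$. Then $x'\notin D_q$, and by \eqref{split} we may assume $x'\in D_P$. Hence $x'$ does not move with $P'$. So the $h$ points $P+x'$ of a general hyperplane section of the projected curve in $\p^{2h-2}$ are dependent, against the general position theorem. Thus $\Phi'=0$, the projected curve is a rational normal curve, $g=0$ and $\deg Z=\mu$.

The maps $\p^1\to X$ of the class of $C$ depend on $-K_X\cdot C+n$ parameters. Sending a given divisor of degree $\mu$ to a given point imposes $n\mu$ conditions, since in suitable coordinates it means that $n$ of the forms defining the map are divisible by a given form of degree $\mu$. The divisor and the point depend on $\mu+n$ parameters. On the other hand, our maps pass through $h$ general points, so they depend on at least $(n-1)h+3$ parameters. It follows that
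$$-K_X\cdot C\geq(n-1)(h-1)+2,\qquad -K_X\cdot C\geq(n-1)(h+\mu-2)+1.$$
The first inequality gives \eqref{adj} for $\mu=1$, and the second for $\mu\geq2$.

\textit{Case $D_q=0$.} By \eqref{degN} it is enough to prove that $g\le1$. Choose $x\in D_P$ depending locally holomorphically on $P$, and $\Phi=\Phi_i$ containing $x$. The system $V_C(-P-x)$ has a member through the general $P'$, and has dimension at most $h$ by general position. So its moving part $B$ has dimension $h$, and the general member of $B$ is $D=P'+\Phi'$ with $\Phi'\le\Phi$.

Since $D$ is disjoint from $D_P$, \eqref{split} gives $\Phi'\le D_{P'}$. Thus $D$ takes finitely many values when $P'$ is fixed, and therefore $B$ does not change when $P$ moves. Consequently the space $A$ of the sections $u$ of $\phi^*L-D$ such that $uB\subset V_C$ has a member through the general $P$. So $\dim A\geq h$, and $D$ imposes at most $h$ conditions on $V_C$.

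If $B$ were not birational, its fibers through two points of $P'$ would contain four independent points. Together with the other $h-3$ points of $P'$ these would impose $h+1$ conditions. So $B$ is birational. By uniform position any $h-1$ points of $D$, just like $P'$, impose independent conditions on both $A$ and $B$. Taking products, $D$ imposes at least $\min\{\deg D,2h-3\}$ conditions on $V_C$. As $h\geq4$ we get $\deg D\le h\le h^0(D)$, and $g\le1$ by Clifford's theorem and Riemann-Roch. The claim is proved.

The left hand side of \eqref{adj} is $\sum e_i\alpha_i$, where $e_i\geq1$ is the degree of $C$ on the $i$-th factor and $\alpha_i=(n-1)d_i-2n_i-2$. If $X\neq SV^{1,m}_{d,2}$, then all the $\alpha_i$ are non-negative, and $\alpha_i\geq n-4$ for the smallest factor. Hence $n\le4$ and all the $\alpha_i$ vanish. This leaves the other three varieties in the statement.
\end{proof}

\begin{Definition}
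Let $H\subset X$ be a smooth divisor. We say that $(X,H)$ satisfies $P(h,a)$ if there are $h$ independent double points of $X$, $a$ of them supported on $H$, and a section $F_0$ singular at all of them such that $F_0|_H$ has $a$ nodes and no other singularity.
\end{Definition}

\begin{Corollary}\label{lift}
Let $X\neq SV^{1,m}_{d,2}$ be as in Theorem \ref{main1}, with $n\geq4$, and let $H$ be the pull-back of a hyperplane of a factor. If $P(h,a)$ holds with $h\geq4$ and $0<a<h$, then $X$ is $h$-nodal.
\end{Corollary}
\begin{proof}
By independence $F_0$ is a limit of general sections $F$, so $\gamma\le1$. Assume $\gamma=1$. By semi-continuity $\Sing F\cap H$ has length at most $a$, so $\Sigma\cdot H\le a<h$. The limit of $\Sigma$ lies in $\Sing F_0$ and meets $H$ in a non-empty finite set, so $\Sigma\cdot H>0$. By Lemma \ref{contact}(i) the curve $\Sigma$ is irreducible, contradicting Theorem \ref{curve}.
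\end{proof}

\section{Degenerations and weak defectiveness of products}\label{deg}
We will often use that, in a linear system of dimension greater than $a$, a general member through $a$ general points is a general member. The first lemma is the differential Horace method \cite{AH95}, \cite{AB13}, keeping track of the limit sections. Horace specializations were already used to find nodes in \cite{Ba05}, \cite{Me06}.

\begin{Lemma}\label{horace}
Let $H\subset X$ be a divisor such that $(H,L|_H)$ is a Segre-Veronese variety and $V\to V_H$ is surjective. Let $a,t,e\geq0$ with $e\le\epsilon:=\dim K_a(H)$, and set
$$h=a+t+e,\qquad N_1=h^0(L-H),\qquad\rho=N_1-(n+1)t-ne-a.$$
Assume that
\begin{itemize}
\item[(R)] $t$ general double points of $X$ and $e$ general double points of $H$ impose independent conditions on $H^0(L-H)$, cutting out a subspace $\cR$;
\item[(E)] no non-zero section of $L-2H$ is singular at $t$ general points.
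\end{itemize}
Then the following hold.
\begin{itemize}
\item[(i)] If $\rho\le0$ and $e=\epsilon$, then $K_h(X)=0$.
\item[(ii)] If $\rho\geq0$, $e<\epsilon$ and $H$ is $a$-nodal, then $P(h,a)$ holds.
\item[(iii)] If $\rho>0$, $a$ general double points of $H$ are independent, and the general element of $\cR$ has a node at one of the $t$ points, then $X$ is $h$-nodal.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $x$ be an equation of $H$, and take general points $p_1,\dots,p_a,q_1,\dots,q_e\in H$. By (E) the space $\cR$ restricts injectively to $H$, so $\cR_0=\cR(-\sum p_i)$ has dimension $\max\{\rho,0\}$. Let $V'\subset V$ consist of the sections singular at the $p_i$ and at the $t$ points. Restriction gives a map $V'\to K_a(H)$, which is surjective if $\rho\geq0$.

Choose a complement to its kernel and, for $\tau\neq0$, write the elements of $V'$ as $F=\tau\tilde f+xG$ with $\tilde f$ in the complement. Set $f=\tilde f|_H$. In local coordinates $(x,z)$ impose that $F$ is singular at $(\tau,q_j)$. As $\tau\to0$, the equations $\partial_xF=\tau^{-1}F=\tau^{-1}\partial_zF=0$ tend to a system equivalent to
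$$G(q_j)=f(q_j)=0,\qquad\partial_z(f+G)(q_j)=0.$$
In case (i) this system has only the zero solution. If $\rho\geq0$ it has rank $e(n+1)$, so its solutions are limits of solutions for $\tau\neq0$. They map onto $K_a(H)(-\sum q_j)$ with kernel $x\cR_0$. In case (ii) we may therefore take $f$ general in $K_a(H)$ and apply Lemma \ref{contact}(iii). In case (iii) we take $f=0$ and $G$ general in $\cR$.
\end{proof}

In the rest of this section $Y$ is a Segre-Veronese variety of dimension $y\geq2$, and $M=N_Y$. The next lemma is an instance of the splitting method of \cite{AOP09}.

\begin{Lemma}\label{splitting}
Let $0\le\nu<b$ and $\sigma=\nu+\lceil(b-\nu)/(k+1)\rceil$. Assume that $\sigma$ general double points of $Y$ are independent and that $b+y\sigma\le M$. Then $b$ general double points $(u_j,z_j)$ of $\p^k\times Y$ impose independent conditions on $H^0(\mathcal O(1))\otimes V_Y$. For the sections $G$ singular at them, the maps
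$$d_zG(z_j):T_{z_j}Y\to(\mathbb C^{k+1}/u_j)^*,\qquad j\le\nu,$$
can be prescribed arbitrarily. If $\nu=0$, the independence persists when $b-\sigma$ of the $u_j$ lie on a hyperplane.
\end{Lemma}
\begin{proof}
Write $G=\sum x_lG_l$ and move the $u_j$ to coordinate points, distributing the last $b-\nu$ evenly. On each $G_l$ the conditions concern its values at the $z_j$ and its differentials at no more than $\sigma$ of them. These are independent by hypothesis.
\end{proof}

On $\p^k\times Y$, with degree two on the first factor, only about $M/2$ points are left outside $H$, while $e$ may grow with $k$. Then Lemma \ref{horace} does not apply. In this range we choose the section first, and then solve for the position of the points.

\begin{Lemma}\label{solve}
Let $\ell\in\{1,2\}$, $m\geq y$, and $X=\p^{m+\ell-1}\times Y\supset H=\p^{m-1}\times Y$, with degree two on the first factor. Let $a\geq1$ and $t\geq t_Y$, and set
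$$h=a+\ell t+1,\qquad\epsilon=\dim K_a(H),\qquad\rho=M(m+1)-t(m+y+1)-a+\ell-2.$$
Assume that
\begin{itemize}
\item[(a)] if $\ell=1$, then $\epsilon\geq1$ and $a+(t+1)m+y\le Mm$; if $\ell=2$, then $M=2t+1$ and $a\le t-y+M(m-1)/2$;
\item[(b)] Lemma \ref{splitting} applies with $(k,b)=(m,t)$ and some $\nu\geq1$ such that $\rho\le\nu(m-y+1)$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(i)] If $\epsilon+\ell\rho-n\le0$ and $K_{a+1}(H)=0$, then $K_h(X)=0$.
\item[(ii)] Suppose that $H$ is $a$-nodal and $\epsilon+\ell\rho-n>\dim K_{a+1}(H)$. If $\ell=1$ and $\epsilon\geq2$, then $P(h,a)$ holds. If $\ell=2$, then $X$ is $h$-nodal.
\end{itemize}
\end{Lemma}
\begin{proof}
Note that (b) implies $t+y+1<M$. Write the vectors of $\mathbb C^{m+\ell}$ as $v+\sum_{\alpha\le\ell}x_\alpha w_\alpha$ with $v\in\mathbb C^m$, and the sections as
$$F=\tau f+\sum_\alpha x_\alpha(G_\alpha+x_\alpha g_\alpha)+\tau^{-1}x_1x_2g.$$
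Here $f$ is quadratic and $G_\alpha$ is linear in $v$, with coefficients in $V_Y$, and $g_\alpha,g\in V_Y$. For $\ell=1$ the term with $g$ is omitted throughout.

Take general points $p_0=(v_0,z_0),p_1,\dots,p_a$ of $H$. We impose singularities at $p_1,\dots,p_a$, at $(v_0+\tau\sum w_\alpha,z_0)$, and, for each $\alpha$, at $t$ general points of the form $(v_j+w_\alpha,z_j)$. Let $S_\alpha\subset Y$ be the set of these $z_j$. After rescaling, the equations tend for $\tau\to0$ to the following:
\begin{itemize}
\item[(1)] $f\in K_a(H)$ and $G_\alpha(p_i)=0$ for $1\le i\le a$;
\item[(2)] $g$, $g_\alpha$ and all the coefficients of $G_\alpha$ vanish on $S_\alpha$;
\item[(3)] $F^\circ=f+\sum x_\alpha G_\alpha+x_1x_2g$ is singular at $(v_0+\sum w_\alpha,z_0)$;
\item[(4)] $d_z(G_\alpha(v_j)+g_\alpha)(z_j)=0$ for $z_j\in S_\alpha$.
\end{itemize}
Indeed, $F^\circ$ is the limit of $\tau^{-1}F(v,\tau x)$. Let $\cK$ be the space of solutions, and $\cK^+\supset\cK$ the space defined by (1)--(3). The latter does not depend on the $v_j$ appearing in (4).

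\textit{Step 1: the space $\cK^+$.} By Euler's formula, (3) splits into two parts. The first is the equation $f(p_0)=0$ if $\ell=1$, and $f(p_0)=g(z_0)$ if $\ell=2$. The second prescribes, linearly in $f$ and the $1$-jet of $g$ at $z_0$, the quantities
\begin{equation}\label{Gcond}
\textstyle\sum G_\alpha(z_0)\in(\mathbb C^m)^*,\qquad d_z\big(\sum G_\alpha(v_0)\big)(z_0),\qquad\text{and }G_1(p_0)\text{ if }\ell=2.
\end{equation}
We claim that \eqref{Gcond} and the conditions on the $G_\alpha$ in (1), (2) are independent. For $\ell=1$ this follows from (a), by imposing the general points $p_i$ last.

For $\ell=2$ we prove the claim in a special position. Take $g^*\neq0$ singular at $z_0$ and vanishing on $S_1$, and let $S_2$ be a small general displacement of $S_1$ along $\{g^*=0\}$. Complete $v_0$ to a basis of $\mathbb C^m$, and divide the other $m-1$ vectors into pairs and at most one singleton. We specialize the $p_i$ into these blocks, so that the conditions split.

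The block $v_0$ can take $t-y$ points, and the singleton can take $t$. By (a) it remains to show that a pair $u_1,u_2$ can take $M$ points. Use $\{u_1\}\times S_1'$, $\{u_2\}\times S_2'$ and $(u_1+u_2,z')$, where $z'$ and the sets $S'_\beta$ of $t$ points are general. The coefficient $G_\alpha(u_\beta)$ is then a multiple of the section $\psi_{\alpha\beta}$ which vanishes on $S_\alpha\cup S'_\beta$ and has value $1$ at $z_0$. The remaining four conditions have determinant $\pm(\psi_{11}\psi_{22}-\psi_{12}\psi_{21})(z')$. The base locus of $V_Y(-S_1)$ is $S_1$, so $\psi_{11}$ is prime to $\psi_{12}$ and different from $\psi_{21}$. Hence the determinant is not zero, and the claim follows.

Counting equations we get $\dim\cK^+=\epsilon+\ell\rho-n+\ell ty$. Moreover, for $\ell=1$ the space $\cK^+$ maps onto $K_a(H)(-p_0)$.

\textit{Step 2: solving for the $v_j$.} Since $t\geq t_Y$, the elements of $\cK$ with all $G_\alpha=0$ have $g_\alpha=g=0$, so they form the space $K_{a+1}(H)$. Suppose that $\cK$ is larger than this. We show that then $\dim\cK=\epsilon+\ell\rho-n$, and that a general element of $\cK$ is general in $\cK^+$.

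Let $\cR$ be the space of the sections $G_\alpha+x_\alpha g_\alpha$ satisfying (2) and (4). By Lemma \ref{splitting} it has dimension $\rho+a+2-\ell$. By the same lemma, the cone where $d_zG_\alpha(z_j)$ has rank less than $y$ at the first $\nu$ points has codimension $\nu(m-y+1)$, hence dimension at most $a+2-\ell$. Since $t\geq t_Y$, no non-zero element of $\cR$ vanishes on $H$. So no non-zero element of the cone vanishes at $a+2-\ell$ general points of $H$.

For an element of $\cK$, the section $G_\alpha$ vanishes at $p_1,\dots,p_a$, and also at $p_0$ if $\ell=1$. Therefore, for a general element of $\cK$, the map $d_zG_\alpha(z_j)$ has rank $y$ for some pair $(\alpha,j)$, and by symmetry for all of them. At such a point the equations (4) can be solved for the $v_j$. So the incidence variety they define in $\cK^+\times(\mathbb C^m)^{\ell t}$ is there smooth of codimension $\ell ty$, and submersive over $\cK^+$. This proves our assertion, and with it (i).

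In case (ii) we get $\dim\cK=\epsilon+\ell\rho-n=N-h(n+1)$. So the double points are independent for small $\tau\neq0$, and the elements of $\cK$ are limits of solutions. For $\ell=1$ we can take $f$ general in $K_a(H)$, which gives $P(h,a)$.

\textit{Step 3: a node for $\ell=2$.} It is enough to find a configuration for which (1)--(3) are independent, and an element of $\cK^+$ such that $F^\circ$ has a node at $p_1$. Start from the special position of Step 1, with $f\in K_a(H)$ general. Take $g=\eta^{-1}g^*+g'$, with $g'$ general subject to $g'(z_0)=f(p_0)$, and move $S_1\cup S_2$ to nearby general points of $\{g=0\}$. These impose $M-1$ conditions on $V_Y$.

The $1$-jet of $g$ at $z_0$ does not depend on $\eta$. So by Step 1 the $G_\alpha$ can be chosen bounded as $\eta\to0$, while $g(p_1)\to\infty$. The Hessian determinant of $F^\circ$ at $p_1$ is $-g(p_1)^2\det\Hess f+O(|g(p_1)|)$, which is not zero for small $\eta$.
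\end{proof}

\section{On weak defectiveness of Segre-Veronese varieties}\label{SV}
\subsection{Products with a line, surfaces and threefolds}
We first treat the cases from which the induction starts.

\begin{Proposition}\label{series}
For $d\geq2$, the variety $X=SV^{1,m}_{d,2}$ is $h$-nodal if and only if $2h\le d(m+1)$. Moreover, $t_X=(\fl{d/2}+1)(m+1)$.
\end{Proposition}
\begin{proof}
Let $A$ and $B$ have bidegrees $(\fl{d/2},1)$ and $(\lceil d/2\rceil,1)$. Products show that $K_h\neq0$ for $h<h^0(A)$, and Lemma \ref{prod} gives $\gamma=0$ for $2h\le d(m+1)$.

View $F$ as a symmetric matrix of binary forms of degree $d$. If we put $\fl{d/2}+1$ points over each coordinate point of $\p^m$, every entry acquires more than $d$ zeros, counted with multiplicity. So $t_X=h^0(A)$.

Finally, each singular point of $F$ gives a double root of $\det F$. If $2h>d(m+1)$ then $\det F=0$. So $F$ is singular along the curve given by a section of its kernel, and $\gamma>0$ by Lemma \ref{contact}(iii).
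\end{proof}

\begin{Proposition}\label{cubic}
The variety $X=SV^{1,m}_{d,3}$ is regular if $m\geq3$ and $d\geq2$, or if $m=d=2$.
\end{Proposition}
\begin{proof}
By Theorem \ref{known}(iv) neither $X$ nor $H=\p^1\times\p^{m-1}$ is defective. Write
$$\frac{N_H}n=\frac{(d+1)m(m+2)}6=a+\theta,\qquad\frac N{n+1}=\frac{(d+1)(m+1)(m+3)}6=h_X+\theta',$$
with $a\in\mathbb Z$, $0\le\theta\le\frac56$ and $\frac16\le\theta'\le1$. Then $b:=h_X-a=\frac16(d+1)(2m+3)+\theta-\theta'$. Take $e=0$ if $\theta\le\theta'$, and $e=\epsilon=\theta n\le m$ otherwise. Set $t=b-e$. In both cases $\rho>0$ in Lemma \ref{horace}.

We claim that $2b\le d(m+1)$ and $t>d$. If $d=2$ then $e=0$ and $b=m+1$. If $d\geq3$ and $\theta\le\theta'$, the claim follows from $m\geq3$. If $\theta>\theta'$, then $d\geq3$ and $m\geq5$, and the claim follows from $(d-2)m>4$ and $(d+1)(2m-3)>5m$.

So $SV^{1,m}_{d,2}$ is $b$-nodal. Since any $e\le m$ points can be moved to $H$ by an automorphism, (R) holds and the general element of $\cR$ has nodes at the $t$ points. A form of bidegree $(d,1)$ vanishes on the $\p^m$ through each of its singular points, so (E) holds. We conclude by Lemma \ref{horace}(iii).
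\end{proof}

\begin{Proposition}\label{low}
Theorem \ref{main1} holds for $n\le3$.
\end{Proposition}
\begin{proof}
The variety $SV^{1,1,1}_{2,2,2}$ is $5$-nodal by Lemma \ref{prod}. Its space $K_6$ has dimension three, so it is the symmetric square of the pencil of $(1,1,1)$-forms through the points, and $\gamma=1$. The space $K_7$ contains a square, so Lemma \ref{incr} gives $\dim K_7=1$ and $K_8=0$. From now on we exclude this variety and those in Propositions \ref{series} and \ref{cubic}. Then $X$ is not defective by Theorem \ref{known}(iii).

Suppose that $n=3$, $h\geq4$ and $\gamma=1$. By Theorem \ref{curve}, $\Sigma$ has $h$ components. So the pull-back $H$ of a general hyperplane of a suitable factor cuts on $\Sigma$ a set $Z$ of at least $h$ nodes of $F|_H$. The nodes of a reduced curve $D\subset H$ impose independent conditions on $K_H+D+A$ for $A$ ample, by the adjunction sequence and Kodaira vanishing. Hence $Z$ imposes independent conditions on $L$ and on $L-H$. Then
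$$\dim V|_\Sigma\geq2|Z|+\dim H^0(L-2H)|_\Sigma>2h,$$
contradicting Lemma \ref{contact}(ii).

Suppose that $h=h_X$ and $\gamma=n-1$. Then $F$ vanishes twice on the divisor $\Sigma$, so $h<R:=\prod\binom{n_i+\fl{d_i/2}}{n_i}$ and $N/R\le n+1$. A line of degree $d$ contributes to $N/R$ the factor $2$ if $d$ is odd, and $\frac{2d+2}{d+2}$ if $d$ is even. A plane contributes $\frac52$ in degree four, and at least $\frac{14}5$ in the other degrees $d\geq3$. This leaves
$$SV^{1,1}_{4,4},\quad SV^{1,2}_{2,4},\quad SV^{1,1,1}_{2,2,4},\quad SV^{1,1}_{4,6},\quad SV^{1,1}_{4,8},\quad SV^{1,1,1}_{2,2,6}.$$
For these $h_X=R-1$, so $\gamma=n-1$ exactly when $K_h$ is spanned by the square of the section of $L/2$ through the points. The dimensions of $K_h$ are $1,1,1,2,3,3$. So just the first three varieties are $h_X$-weakly defective. For $h=h_X-1$ they have $\gamma\le n-2$ by Lemma \ref{prod}, and hence $\gamma=0$.
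\end{proof}

\subsection{The inductive step}
From now on $X$ is as in Theorem \ref{main1}, $n\geq4$, and $X$ is neither $SV^{1,m}_{d,2}$ nor $SV^{1,m}_{d,3}$. We assume the theorem in dimension less than $n$. We will write $X=\p^k\times Y$ and $H=\p^{k-1}\times Y$, with $y=\dim Y$ and $M=N_Y$.

When $H$ is regular we take $a=h_H$, so that $1\le\epsilon=N_H-an\le n$. For $h\in\{h_X,h_X+1\}$ we set
\begin{equation}\label{choice}
b=h-a,\qquad\delta=(n+1)b+a-N_1,\qquad e=\min\{\epsilon,\max\{\delta,0\}\}.
\end{equation}
Then $N-h(n+1)=\epsilon-\delta$. So $-n\le\delta<\epsilon$ for $h=h_X$, and $\delta\geq\epsilon$ for $h=h_X+1$.

If $\delta<n$ we use Lemma \ref{horace} with $(a,b-e,e)$, for which $\rho=e-\delta$. If $\delta\geq n$ we use it with $(a+1,h_X-a,0)$, for which $\rho=n-\delta$. Provided that (R) and (E) hold, this gives $P(h_X,a)$ and $K_{h_X+1}=0$. Then $X$ is regular by Corollary \ref{lift}.

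\begin{Proposition}\label{quad}
Suppose that some $d_i$ is equal to two, and let $\p^k$ be a factor of degree two of largest dimension. Then Theorem \ref{main1} holds for $X$. If $k\le y$ and $X\neq SV^{1,1,1,1}_{2,2,2,2}$, then $P(h_X,a)$ holds for some $a\geq n-1$.
\end{Proposition}
\begin{proof}
We have $y\geq2$, and $Y$ is not a quadratic Veronese variety. If $k=1$ then $y\geq3$, $Y$ is not a cubic Veronese variety, and its factors of degree two are lines. Comparing with $SV^{1,y-1}_{2,2}$ and $SV^{1,y-1}_{2,3}$ we find
\begin{equation}\label{M}
M\geq\tfrac32y(y+1),\qquad\text{and}\qquad M\geq\tfrac12y(y+1)(y+2)\ \text{ if $k=1$ and $Y\neq SV^{1,1,1}_{2,2,2}$.}
\end{equation}
In Steps 1--3 we assume that $H$ is regular. Here $N_1=M(k+1)$, and (E) means $t\geq t_Y$. With $c=M\binom y2$ we have
\begin{equation}\label{beta}
b=\beta+\frac{\delta+\epsilon/n}{n+1},\qquad\text{where }\ \beta=\frac{M(k+1)(n+y)}{2n(n+1)}=\frac M2-\frac c{n(n+1)}.
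\end{equation}
Thus $b\geq\fl\beta$. If $\delta<n$ then $b<\beta+1$, and if $0\le\delta<n$ then $b=\fl\beta+1\le\frac{M+1}2$.

\textit{Step 1: condition} (R). Let $\delta<n$. We check that Lemma \ref{splitting} applies with $\nu=0$. By \eqref{M} we have $N_H/n>(k+1)y-1$, so $a\geq(k+1)y-1\geq n-1$. Therefore
$$(k+1)(b+y\sigma)\le(n+1)b+ky=M(k+1)-a+\delta+ky<(M+1)(k+1).$$
So $b+y\sigma\le M$, and in particular $\sigma\le h_Y$.

If $y>2k$, then $Y$ is neither $SV^{1,m}_{d,2}$ nor of bidegree $(2,2)$. So $\sigma$ double points are independent by induction and Theorem \ref{known}. If $y\le2k$ they are independent by Lemma \ref{incr}, because
$$\sigma-1<\frac\beta{k+1}\le\frac{2M}{3(y+1)}\le\frac M{y+1}-\frac y2.$$
Since $\sigma\le t_Y$, condition (R) holds whenever (E) does. The case $h=h_X$ also gives (R) for the triple used when $\delta\geq n$.

\textit{Step 2: reduction to two inequalities.} We prove that $X$ is regular if
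\begin{equation}\label{need}
\fl\beta\geq t_Y,\qquad\text{and}\qquad b-\delta\geq t_Y\ \text{ whenever }\ 0\le\delta\le\min\{n-1,2y-2\}.
\end{equation}
When $0\le\delta<n$ and $b=\frac{M+1}2$ we also assume that $H'=\p^{k-2}\times Y$ is regular.

By \eqref{need}, condition (E) holds unless $2y-1\le\delta<n$. In that range $k\geq y$, and we apply Lemma \ref{solve} with $t=b-1\geq t_Y$ and $\nu=1$.

If $b\le M/2$ we take $\ell=1$ and $m=k$. Then $\rho=n-\delta\le m-y+1$ and $\epsilon+\rho-n=N-h(n+1)$, and $\epsilon>\delta\geq1$ if $h=h_X$. Hypothesis (a) holds because $Mk-a-bk\geq\frac{Mk(y-1)}{2n}\geq y$.

Now let $b=\frac{M+1}2$ and $0\le\delta<n$, and set $j=\delta-\frac n2$. From \eqref{beta} and the identity $N=\frac M2(k+2-y)(n+1)+c$ we get
$$\epsilon=c-(j-\tfrac12)n,\qquad h=\tfrac M2(k+2-y)+j.$$
Since $\epsilon\le n$, we have $(2j+1)n\geq2c>4y^2$. Hence $j\geq0$ and $2\delta+1=n+(2j+1)>4y$. So $\delta\geq2y$ and $k>y$.

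We take $\ell=2$ and $m=k-1$, with $a'=h-M$ points on $H'$. Then $\rho=n-\delta\le m-y+1$, and $\epsilon':=\dim K_{a'}(H')=\max\{0,c-j(n-1)\}$. Furthermore $K_{a'+1}(H')=0$, since $c-(j+1)(n-1)=\epsilon+\delta-2n+1\le0$. The number $\epsilon'+2\rho-n=\epsilon'-2j$ is positive for $h=h_X$, and not positive for $h=h_X+1$. Hypothesis (a) reads $j<\frac M2(y-1)-y$. It follows from $j<\frac12+\frac c{2y+1}$ and $M(y^2-1)\geq(2y+1)^2$.

It remains to check, in both cases, the hypotheses of Lemma \ref{splitting} for $\nu=1$. We have $t\le\frac{M-1}2$, so by \eqref{M}
$$\sigma\le2+\frac{M-5}{2(y+1)}<\frac M{y+1}-\frac y2+1,$$
and Lemma \ref{incr} applies. Since $\rho\geq1$, the number $M(m+1)-t(m+y+1)$ is at least $a+1$, respectively $a'+1$. Hence it is at least $\frac{Mm(m+1)}{2(m+y)}\geq m(2y-1)$. Thus
$$(m+1)(t+y\sigma)\le t(m+y+1)+2my<(M+1)(m+1),$$
that is, $t+y\sigma\le M$.

\textit{Step 3: verification of \eqref{need}.} A sufficient condition is
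\begin{equation}\label{suff}
\beta\geq t_Y+\min\{n-2,2y-3\}.
\end{equation}
For $k=1$ it holds because $t_Y<\frac M{y+1}+1$ and $\beta-\frac M{y+1}=\frac{M(y-1)}{(y+1)(y+2)}\geq y$.

For $k\geq2$ we use $t_Y\le\fl{\frac M{y+1}+\frac y2}$. Note that $\beta$ is increasing and concave in $k$. So for $y\geq5$ it is enough to consider $k=2$ and $k=y-1$, that is, to check
$$M\Big(\frac{3(y+1)}{(y+2)(y+3)}-\frac1{y+1}\Big)\geq\frac{3y}2,\qquad M\Big(\frac{3y-1}{8y-4}-\frac1{y+1}\Big)\geq\frac{5y}2-3.$$
Both follow from \eqref{M}, except the first for $y=5$, which needs $M\geq49$. This fails only for $Y=SV^{1,4}_{2,2}$, where $k\geq4$ and the second inequality suffices.

For $y=2,3,4$, inequality \eqref{suff} holds for all $k\geq2$ as soon as $M\geq16,30,40$ respectively. The smaller values of $M$ are
$$9,10,12,15\quad(y=2),\qquad18,20,24,27\quad(y=3),\qquad30,35,36\quad(y=4).$$
For $M=12,20,24,35$ we have $t_Y=4,5,6,8$ by Proposition \ref{series} and Theorem \ref{known}(i), and \eqref{suff} holds. It also holds for $M=15,27,36$ with $k\geq3$, and for $M=30$ with $k\geq5$. Note that $M=30$ forces $k\geq3$. In the following cases \eqref{need} is read off from the value of $h$ with $0\le\delta\le n$.
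$$
\begin{array}{c|ccccccc}
(M,k)&(15,3)&(18,3)&(18,4)&(27,2)&(30,3)&(30,4)&(36,2)\\ \hline
t_Y\le&6&6&6&8&8&8&9\\
(b,\delta)&(8,n)&(8,1)&(9,n)&(11,1)&(12,1)&(13,4)&(13,0)
\end{array}
$$
For $(M,k)=(15,2),(18,2)$ the variety $H$ is not regular. So three series are left.

If $M=9$ then $\fl\beta=4=t_Y$. If $0\le\delta<n$ then $b=\frac{M+1}2$, and we saw that this forces $\delta\geq2y$. So \eqref{need} holds.

If $M=10$, or $M=18$ and $k\geq5$, then $\fl\beta=\frac M2-1\geq t_Y$, and $\epsilon=c-\delta n$ when $0\le\delta<n$. So \eqref{need} fails only for $M=10$, $\delta=2$, $k=2$, and for $M=18$, $\delta=4$, $k=8,9,10$. In these four cases Lemma \ref{solve} applies with $\ell=1$, $t=b-1$ and $\nu=2$. Indeed, (a) holds as in Step 2, $\sigma=3$, $t+3y\le M$ and $\rho=n-\delta\le2(k-y+1)$.

\textit{Step 4: the cases where $H$, or $H'$ when it is needed, is not regular.} By induction and Theorem \ref{known}, these are the varieties $X_k=SV^{1,1,k}_{2,2,2}$ with $2\le k\le5$, and those in the next table. The table gives triples $(a,t,e)$ for parts (ii) and (i) of Lemma \ref{horace}. In each case $t\geq t_Y$, and (R) follows from Lemma \ref{splitting} with $\nu=0$.
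$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
X&k&M&h=h_X&h=h_X+1\\ \hline
SV^{1,3}_{2,4}&1&35&(7,11,2)&(8,10,3)\\
SV^{1,4}_{2,4}&1&70&(13,21,0)&(13,17,5)\\
SV^{1,1,2}_{2,2,4},\ SV^{1,1,1,1}_{2,2,2,4}&1&45&(10,16,0)&(11,15,1)\\
SV^{2,2}_{2,4},\ SV^{1,1,2}_{2,4,2}&2&15&(10,7,0)&(11,6,1)\\
SV^{1,2,2}_{2,2,2}&2&18&(10,7,0)&\text{below}\\
SV^{1,1,1,1}_{2,2,2,2}&1&27&\text{below}&(7,9,1)
\end{array}
$$
For $SV^{1,2,2}_{2,2,2}$ and $h=18$, take for $H$ the pull-back of a conic. It is the regular variety $SV^{1,1,2}_{2,4,2}$, and Lemma \ref{horace}(i) applies with $(18,0,0)$.

For $SV^{1,1,1,1}_{2,2,2,2}$ and $h=16$, take for $H\cong SV^{1,1,1}_{4,2,2}$ the diagonal in the first two factors, and apply Lemma \ref{horace}(iii) with $(11,4,1)$. Here $\rho=1$, and (E) follows from Proposition \ref{series}. Since one point can be moved to $H$, it remains to see that $SV^{1,1,1,1}_{1,1,2,2}$ is $5$-nodal. As in Lemma \ref{prod}, a sum of two products of forms of degrees $(1,0,1,1)$ and $(0,1,1,1)$ through the five points has Hessian $dz_1dz_2+dz_3dz_4$ at one of them.

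Finally, consider the $X_k$. The space $K_{4k+3}(X_k)$ contains a square. We use Lemma \ref{solve} with $t=4$, $\nu=1$ and $\sigma=2$.
\begin{itemize}
\item[-] For $X_2$ take $\ell=1$ and $a=5$. Then $\rho=1$ and $\epsilon+\rho-n=4>3=\dim K_6(X_1)$. So $P(10,5)$ holds and $X_2$ is $10$-nodal. As $\dim K_{10}=4$, Lemma \ref{incr} gives $\dim K_{11}=1$ and $K_{12}=0$.
\item[-] For $X_3$, Lemma \ref{horace} with $(10,4,0)$ and $(12,4,0)$ shows that $X_3$ is $14$-nodal and $K_{16}=0$. As $\dim K_{14}=6$, Lemma \ref{incr} gives $\dim K_{15}\le2$.
\item[-] For $X_4$ take $\ell=2$. With $a=10$ we have $\rho=2$ and $\epsilon+2\rho-n=2>\dim K_{11}(X_2)$, so $X_4$ is $19$-nodal. With $a=11$ we have $\rho=\epsilon=1$, so $K_{20}=0$.
\item[-] For $X_5$, Lemma \ref{horace} with $(19,4,0)$ shows that $X_5$ is $23$-nodal. With $\ell=2$ and $a=15$ we have $\rho=2$ and $\epsilon\le2$, so $K_{24}=0$.
\end{itemize}
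The last assertion of the proposition holds because $\ell=2$ was used only for $k>y$.
\end{proof}

\begin{Proposition}\label{high}
If $d_i\geq3$ for all $i$, then $X$ is regular.
\end{Proposition}
\begin{proof}
Let $\p^k$ be a smallest factor. Denote by $X(j)$ and $H(j)$ the varieties obtained from $X$ and $H$ by giving degree $j$ to this factor. We prove by induction on $j\geq2$ that $X(j)$ is regular and satisfies $P(h_{X(j)},a)$ for some $a\geq n-1$. For $j=2$ this is Proposition \ref{quad}.

Let $j\geq3$, suppose that $H(j)$ is regular, and use \eqref{choice}. By \eqref{M} we have $a\geq n$. If $\delta<n$ then $(n+1)b=N_1-a+\delta<N_1$, so $b\le h_{X(j-1)}$. As $e\le n-1$, condition (R) follows from the statement for $j-1$. Moreover,
$$(n+1)(b-e)-h^0(L-2H)\geq N_{H(j-1)}-a-n(n-1).$$
So, by Lemma \ref{incr}, (E) holds if $N_{H(j-1)}-a\geq\frac32n(n-1)$. For $k=1$ this follows from $a<M/n$ and $M\geq\frac32n^2$. For $k\geq2$ we have $a\le\frac13N_{H(j-1)}$, and
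$$\tfrac23N_{H(j-1)}\geq\tfrac12k(k+1)y(y+1)\geq\tfrac32n(n-1).$$
If $\delta\geq n$, conditions (R) and (E) follow from the case $h=h_X$.

If $H(j)$ is not regular, then $k=1$ and $Y$ is $SV^4_4$ or $SV^3_4$. By Theorem \ref{known}(iv) no $X(j)$ with $j\geq1$ is defective, so only $h=h_X$ matters. For $SV^4_4$ the argument above applies unchanged. For $SV^3_4$ take $a=\epsilon=7$, as we did for $j=2$. Then $e=\delta\le6<a$, which gives (R). Moreover $5(b-e)-h^0(L-2H)\geq35-7-24>0$, which gives (E).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The classification follows by induction on $n$ from Propositions \ref{series}--\ref{high}. Outside the table, either $K_h=0$ or $X$ is $h$-nodal. So $X$ is not $h$-defective by Lemma \ref{contact}(iii), and for $h(n+1)<N$ it is $h$-identifiable by \cite{CC06}.
\end{proof}

\subsection{On $(1,s)$-tangential weak defectiveness}
We now allow factors of degree one.

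\begin{proof}[Proof of Theorem \ref{main2}]
Write $X=Y\times\p^{n_r}$, $y=\dim Y$ and $q=N-1-s$. By \cite[Theorem 1.1]{FCM}, $X$ is $1$-weakly defective only if $d_r=1$ and $n_r>y$, so we may assume both. A general $s$-plane tangent at $p=(z,u)$ is cut out by $q$ general elements of $K_1$, and it is tangent to $X$ along their common singular locus.

Each element of $K_1$ vanishes on $\{z\}\times\p^{n_r}$, and its singular points there are defined by $y$ linear equations. So the contact locus has positive dimension at $p$ if $qy<n_r$.

On the other hand, every bilinear form on $T_zY\times T_u\p^{n_r}$ is the quadratic part of an element of $K_1$. If $y<n_r\le qy$, then $q$ general such forms have no common kernel on either side. Hence $p$ is an isolated point of the common singular locus.
\end{proof}

\end{document}
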